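\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\chif}{\chi_f}
\newcommand{\den}{\operatorname{den}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\title{The growth rate of the maximum denominator\\ of fractional chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\sd(n)$ be the largest reduced denominator of the fractional chromatic number of a graph on $n$ vertices, and put $D(n)=2^{-n}(n+1)^{(n+1)/2}$. Alon, Tuza and Voigt showed that $\sd(n)\le D(n)$. Xu and Zhu recently lowered this bound by a quasipolynomial factor and obtained the best previous lower bound, $\limsup_{n\to\infty}\sd(n)^{1/n}\ge3^{1/3}$. We prove that
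\[
D(n)\exp\bigl(-n^{39/40}\bigr)\le\sd(n)\le D(n)\exp\bigl(-n^{3/4}/400\bigr)
\]
for every large $n$. In particular, $\sd(n)$ grows superexponentially, and $\sd(n)^{1/n}\sim\sqrt n/2$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. A \emph{fractional colouring} of a graph $G$ is a nonnegative weighting of its independent sets that covers every vertex with weight at least $1$. The least possible total weight is the \emph{fractional chromatic number} $\chif(G)$, a rational number. Write $\den(x)$ for the denominator of a rational number $x$ in lowest terms, and put
\[
\sd(n)=\max\{\den(\chif(G)):|V(G)|=n\}.
\]

Answering a question of Erd\H{o}s, Chv\'atal, Garey and Johnson~\cite{CGJ} showed that $\sd(n)$ is not bounded by any polynomial. They also proved that $\sd(n)\le n^{n/2}$, which Alon, Tuza and Voigt~\cite{ATV} sharpened to
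\begin{equation}\label{eq:ATV}
\sd(n)\le D(n),\qquad D(n)=2^{-n}(n+1)^{(n+1)/2}.
\end{equation}
Here $D(n)$ is Hadamard's bound for the determinant of a binary matrix of order $n$. The first exponential lower bound is due to Fisher~\cite{Fisher}, who used the formula of Larsen, Propp and Ullman~\cite{LPU} for Mycielskians. Bonamy, Hylasov\'a, Kaiser and Sereni~\cite{BHKS} raised the base of the exponential to $\sqrt2$ with their tower graphs. The best bounds so far are those of Xu and Zhu~\cite{XZ}:
\begin{equation}\label{eq:XZ}
\sd(n)\le D(n)\,n^{-\frac12\log_2n+\frac14\log_2\log_2n+O(1)},
\qquad
\limsup_{n\to\infty}\sd(n)^{1/n}\ge3^{1/3}.
\end{equation}
They leave open whether $\sd(n)^{1/n}$ is bounded.

We strengthen both inequalities in~\eqref{eq:XZ}, and thereby determine $\sd(n)^{1/n}$ asymptotically. Logarithms without a subscript are natural, and $[r]=\{1,\ldots,r\}$.

\begin{theorem}\label{thm:upper}
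If $n$ is large enough, then
\[
\sd(n)\le D(n)\exp\bigl(-n^{3/4}/400\bigr).
\]
\end{theorem}

A denominator close to $D(n)$ yields a sign matrix that is close to a multiple of an orthogonal matrix. As Xu and Zhu observed, the graph then has no large matching. We deduce that a few constant submatrices cover almost half of the sign matrix, and show that this is incompatible with near-orthogonality.

Our main result is a construction. We do not evaluate the fractional chromatic number of the graphs constructed. Instead, we show that it exceeds an integer by a very small positive amount.

\begin{theorem}\label{thm:gap}
If $n$ is large enough, then there is a $4$-colourable graph $G$ on $n$ vertices with
\[
3<\chif(G)\le3+\frac{\exp(n^{39/40})}{D(n)}.
\]
\end{theorem}

The integer $3$ cannot be replaced by $2$, since an $n$-vertex graph containing an odd cycle has fractional chromatic number at least $2+2/(n-1)$.

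For unrestricted binary matrices, numbers of this size are known to occur. H\aa stad~\cite{Hastad} constructed threshold functions that need weights of size $D(n)2^{-o(n)}$ when $n$ is a power of two. Alon and V\~u~\cite{AV} adapted his method to ill-conditioned matrices and indecomposable hypergraphs, and Kuhlmann, Oertel and Wengiel~\cite{KOW} recently obtained irreducible zero-sum sequences of sign vectors of length $D(n)2^{-o(n)}$ in every large dimension $n$. These results do not apply directly to graphs. The independent sets of a graph cannot be prescribed freely, and we can afford only $o(n/\log n)$ vertices for encoding them.

The proof of Theorem~\ref{thm:gap} uses the idea of H\aa stad and of Alon and V\~u that slightly altered characters of the cube force a sequence of Fourier coefficients to grow rapidly. We build a system of about $n$ inequalities of this kind that is infeasible by a tiny margin, and represent each inequality by a single vertex. The other vertices are shared among the inequalities by means of the induced matchings of Alon, Moitra and Sudakov~\cite{AMS}.

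A rational number in the interval $(3,3+1/Q]$ has denominator at least $Q$, and $D(n)^{1/n}\sim\sqrt n/2$. Theorem~\ref{thm:gap} and~\eqref{eq:ATV} therefore give the following.

\begin{theorem}\label{thm:asymptotic}
If $n$ is large enough, then $\sd(n)\ge D(n)\exp(-n^{39/40})$. Hence
\[
\lim_{n\to\infty}\frac{\sd(n)^{1/n}}{\sqrt n}=\frac12.
\]
\end{theorem}

We do not determine the order of $\log(D(n)/\sd(n))$, which our results place between $n^{3/4}/400$ and $n^{39/40}$.

\section{Proof of the upper bound}\label{sec:upper}

Call $G$ \emph{fractionally vertex-critical} if $\chif(G-v)<\chif(G)$ for every vertex $v$. Every graph has a fractionally vertex-critical induced subgraph with the same fractional chromatic number. The bound in Theorem~\ref{thm:upper} is eventually increasing and tends to infinity, so it suffices to prove it for such graphs. In this section, $G$ is fractionally vertex-critical, its order $n$ is large, and we suppose for a contradiction that
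\begin{equation}\label{eq:assumption}
\den(\chif(G))>D(n)e^{-\lambda},\qquad\lambda=n^{3/4}/400.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix.

\subsection{A nearly orthogonal sign matrix}

\begin{lemma}\label{lem:basis}
There are maximal independent sets $I_1,\ldots,I_n$ of $G$ whose indicator vectors are the columns of a matrix $A$ with $|\det A|\ge\den(\chif(G))$.
\end{lemma}

\begin{proof}
By duality, $\chif(G)$ is the maximum of $\sum_vw(v)$ over the polytope of nonnegative vertex weightings $w$ that give every independent set weight at most $1$. Let $w$ be an optimal extreme point. Criticality implies that $w(v)>0$ for all $v$. Thus $w$ is determined by $n$ linearly independent equations $\sum_{v\in I_j}w(v)=1$, and positivity forces each $I_j$ to be maximal. By Cramer's rule, $\den(\chif(G))$ divides the nonzero integer $\det A$.
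\end{proof}

Put $N=n+1$. Let $M$ be the $N\times N$ matrix with rows indexed by $\{0\}\cup V(G)$ and columns by $\{0\}\cup[n]$, in which row $0$ and column $0$ consist of ones and the other entries are $M_{vj}=1-2A_{vj}$. Subtracting row $0$ from the other rows gives $|\det M|=2^n|\det A|$, so $|\det M|\ge N^{N/2}e^{-\lambda}$ by~\eqref{eq:assumption}.

\begin{lemma}\label{lem:orthogonal}
We can write $M=\sqrt N\,P+F$, where $P$ is orthogonal and $\|F\|^2\le2N\lambda$.
\end{lemma}

\begin{proof}
The singular values $\sigma_1,\ldots,\sigma_N$ of $M/\sqrt N$ satisfy $\sum_i\sigma_i^2=N$ and $\prod_i\sigma_i\ge e^{-\lambda}$. Hence
\[
\sum_i(\sigma_i-1)^2=2\sum_i(1-\sigma_i)\le-2\sum_i\log\sigma_i\le2\lambda.
\]
Obtain $P$ from a singular value decomposition of $M/\sqrt N$ by replacing every $\sigma_i$ by $1$.
\end{proof}

A \emph{positive rectangle} is a product $X\times Y$ of a set of rows and a set of columns on which all entries of $M$ equal $1$. The first step of the next proof is a variant of the matching estimate of Xu and Zhu~\cite[Proposition~2.3]{XZ}.

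\begin{lemma}\label{lem:cover}
There is a family of at most $50\lambda$ positive rectangles that covers at least $2N^2/5$ entries of $M$.
\end{lemma}

\begin{proof}
Let $\beta=M\mathbf1/N$ be the vector of row averages. Lemma~\ref{lem:orthogonal} gives $\|\beta\|\le1+\sqrt{2\lambda}$, so $\|\beta\|^2\le2+4\lambda$. Write $M_u,P_u,F_u$ for the rows indexed by $u$. If $uv$ is an edge of $G$, then $(1-M_{uj})(1-M_{vj})=0$ for every $j$, and so
\[
1=\beta_u+\beta_v-\langle M_u,M_v\rangle/N.
\]
The inner product equals $\langle F_u,M_v\rangle+\sqrt N\langle P_u,F_v\rangle$, whose absolute value is at most $\sqrt N(\|F_u\|+\|F_v\|)$. By the Cauchy--Schwarz inequality,
\[
1\le4\bigl(\beta_u^2+\beta_v^2+\|F_u\|^2/N+\|F_v\|^2/N\bigr).
\]
Summing over the edges of a maximal matching shows that it has at most $8+24\lambda$ edges. Its vertex set $W$ meets every edge of $G$, and $|W|\le50\lambda$.

For each $w\in W$, take the positive rectangle $\{v:vw\in E(G)\}\times\{j:w\in I_j\}$. If $v\in V(G)\setminus W$ and $v\notin I_j$, then by maximality $v$ has a neighbour in $I_j$, and this neighbour lies in $W$. Thus these rectangles cover all but at most $(|W|+2)N=o(N^2)$ of the entries equal to $1$. The number of such entries is
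\[
\frac N2\sum_u(1+\beta_u)\ge\frac{N^2}2-\frac{N^{3/2}\|\beta\|}2=\Bigl(\frac12-o(1)\Bigr)N^2.\qedhere
\]
\end{proof}

\subsection{Counting paths and completion of the proof}

Regard $F$ as a weighted bipartite graph between rows and columns. We show that the row and column of a typical covered entry are joined by paths of length three of large total weight. This count is similar in spirit to the lower bounds for missing edges in~\cite[Section~3]{AMS}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a row or column \emph{light} if its squared norm in $F$ is at most $40\lambda$. At most $N/20$ rows and $N/20$ columns are not light. Remove them from the rectangles of Lemma~\ref{lem:cover}, and then discard the rectangles with fewer than $N^2/(500\lambda)$ entries. Each of these two steps uncovers at most $N^2/10$ entries, so at least $N^2/5$ entries remain covered.

Let $X\times Y$ be a remaining rectangle. For $x\in X$,
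\[
\sum_{y'\in Y}F_{xy'}=|Y|-\sqrt N\,(P\mathbf1_Y)_x.
\]
Since $\|P\mathbf1_Y\|^2=|Y|$, this sum is less than $|Y|/2$ for at most $4N/|Y|$ rows $x$. The same argument applies to columns. Hence all but at most $8N$ entries $(x,y)\in X\times Y$ satisfy
\begin{equation}\label{eq:good}
\sum_{y'\in Y}F_{xy'}\ge\frac{|Y|}2,\qquad\sum_{x'\in X}F_{x'y}\ge\frac{|X|}2.
\end{equation}
Call an entry \emph{good} if it satisfies~\eqref{eq:good} in some remaining rectangle containing it. As $8N\cdot50\lambda=o(N^2)$, there are at least $N^2/10$ good entries.

Let $(x,y)$ be good, with rectangle $X\times Y$. Let $p$ be column $y$ of $F$ with the entries outside $X$ set to zero, and let $q$ be row $x$ of $F$ with the entries outside $Y$ set to zero, both viewed as column vectors. Then $\|p\|\|q\|\le40\lambda$, and
\[
p^{\mathsf T}Fq=p^{\mathsf T}Mq-\sqrt N\,p^{\mathsf T}Pq
\ge\frac{|X||Y|}4-40\lambda\sqrt N\ge\frac{|X||Y|}8.
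\]
The last step uses $40\lambda\sqrt N\le N^2/(4000\lambda)$, which holds by the choice of $\lambda$. The Cauchy--Schwarz inequality now gives
\[
\sum_{x'\in X}\sum_{y'\in Y}F_{x'y}^2F_{x'y'}^2F_{xy'}^2\ge\frac{|X||Y|}{64}\ge\frac{N^2}{32000\lambda}.
\]
Summing over the good entries, we obtain
\[
\frac{N^4}{320000\lambda}
\le\sum_{x',y'\text{ light}}F_{x'y'}^2\Bigl(\sum_yF_{x'y}^2\Bigr)\Bigl(\sum_xF_{xy'}^2\Bigr)
\le2N\lambda(40\lambda)^2.
\]
Thus $N^3\le1024\cdot10^6\lambda^4=n^3/25$, a contradiction.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We first show how a graph can express linear conditions on a probability distribution. We then construct conditions that no distribution satisfies, but that some distribution very nearly satisfies. The notation of Section~\ref{sec:upper} is no longer in force, and all implied constants are absolute.

\subsection{The graph construction}

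A \emph{circuit} $\Gamma$ on $\Omega=\{0,1\}^d$ is a sequence of functions $\Omega\to\{0,1\}$, called \emph{nodes}. The first $d$ nodes are the coordinates, and every later node is a \emph{gate} $g=\neg(g'\vee g'')$, where $g'$ and $g''$ are earlier nodes, possibly equal. The \emph{size} $|\Gamma|$ is the number of nodes. Any Boolean operation on a bounded number of bits can be carried out with a bounded number of gates.

A \emph{test} is a function $f:\Omega\to\{-1,1\}$. The circuit $\Gamma$ \emph{supports} $f$ if there is a set $\Gamma_f$ of nodes with
\[
f^{-1}(-1)=\bigcup_{g\in\Gamma_f}g^{-1}(1).
\]
The set $\Gamma_f$ may be large, and this union does not count towards the size of the circuit.

\begin{definition}\label{def:graph}
Let $\Gamma$ support every test in a family $\cF$. The graph $G(\Gamma,\cF)$ is built in four steps.
\begin{enumerate}
\item Start with a triangle $c_1c_2c_3$. For every node $g$, add two vertices $g$ and $\bar g$ that form a triangle with $c_3$.
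\item For every gate $g=\neg(g'\vee g'')$ and each of the triples
\[
(\bar g,\bar g',\bar g''),\qquad(g,g',c_1),\qquad(g,g'',c_1),
\]
add a new triangle and join its $i$th vertex to the $i$th member of the triple, for $i=1,2,3$.
\item Add a $4$-cycle $w_1w_2w_3w_4$ and the edges $c_1w_1$, $c_1w_2$, $c_2w_3$ and $c_3w_4$.
\item For every $f\in\cF$, add a vertex $v_f$ adjacent to $c_2$, to $w_1$, and to all $g\in\Gamma_f$.
\end{enumerate}
\end{definition}

The first two steps are the usual reduction from not-all-equal satisfiability to $3$-colourability; see~\cite[Chapter~9]{Papadimitriou}. The graph has at most $|\cF|+11|\Gamma|+7$ vertices.

\begin{proposition}\label{prop:graph}
The graph $G=G(\Gamma,\cF)$ is $4$-colourable and has the following properties.
\begin{enumerate}
\item[(i)] If $\chif(G)\le3$, then some probability distribution $\pi$ on $\Omega$ has $\E_\pi f\ge0$ for all $f\in\cF$.
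\item[(ii)] If $\varepsilon\ge0$ and some probability distribution $\pi$ on $\Omega$ has $\E_\pi f\ge-\varepsilon$ for all $f\in\cF$, then $\chif(G)\le3+\varepsilon/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a fractional colouring of total weight $3$. Every set of positive weight meets every triangle in exactly one vertex, and the sets containing $c_i$ have total weight $1$. Let $p_i(v)$ be the total weight of the sets containing both $c_i$ and $v$. Then $p_1(v)+p_2(v)+p_3(v)\ge1$ for every $v$, and $p_i(u)+p_i(v)\le1$ for every edge $uv$. Also, $p_i$ vanishes on the neighbours of $c_i$. Consequently,
\begin{align*}
p_3(w_1)&\ge1-p_2(w_1)\ge p_2(w_4)\ge1-p_1(w_4)\\
&\ge p_1(w_3)\ge1-p_3(w_3)\ge p_3(w_2)=1-p_3(w_1),
\end{align*}
where the equality comes from the triangle $c_1w_1w_2$. Thus $p_3(w_1)\ge1/2$. For $f\in\cF$ we have $p_2(v_f)=0$ and $p_3(v_f)\le1/2$, so $p_1(v_f)\ge1/2$.

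Let $I$ be a set of positive weight containing $c_1$. For each node $g$, it contains exactly one of $g$ and $\bar g$. It meets the triangle attached to each triple in Step~2, so it does not contain all members of that triple. For a gate $g=\neg(g'\vee g'')$, this means that $g\in I$ if and only if $g',g''\notin I$. Hence there is a point $\omega_I\in\Omega$ such that a node $g$ lies in $I$ exactly when $g(\omega_I)=1$. If $v_f\in I$, then $I$ misses $\Gamma_f$, so $f(\omega_I)=1$. Choose $I\ni c_1$ at random according to its weight, and let $\pi$ be the distribution of $\omega_I$. Then $\pi(f=1)\ge p_1(v_f)\ge1/2$, as required.

(ii) Given $\omega\in\Omega$, we properly $3$-colour the vertices from Steps~1 and~2. Give $c_i$ colour $i$. Give $(g,\bar g)$ the colours $(1,2)$ if $g(\omega)=1$, and $(2,1)$ otherwise. Each triple in Step~2 then has a member of colour $1$ and a member of colour $2$. Give their neighbours in the attached triangle the colours $2$ and $1$, respectively, and give the third vertex colour $3$. Let $I_1,I_2,I_3$ be the colour classes. Giving $w_1,w_2,w_3,w_4$ the colours $3,2,3,1$ and every $v_f$ colour $4$ shows that $G$ is $4$-colourable.

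Put $T=\{v_f:f\in\cF\}$ and $T_\omega=\{v_f:f(\omega)=1\}$. The six sets
\[
\begin{array}{lll}
I_1\cup\{w_3\}\cup T_\omega,\quad&I_2\cup\{w_1\},&I_3\cup\{w_2\}\cup T,\\[2pt]
I_1\cup\{w_4\}\cup T_\omega,&I_2\cup\{w_2,w_4\},\quad&I_3\cup\{w_1,w_3\}
\end{array}
\]
are independent. Give each of them weight $\pi(\omega)/2$, and sum over $\omega$. The total weight is $3$. Every vertex outside $T$ is covered with weight $1$, and $v_f$ is covered with weight $\pi(f=1)+1/2\ge1-\varepsilon/2$. Adding the independent set $T$ with weight $\varepsilon/2$ completes a fractional colouring.
\end{proof}

\subsection{Hadamard matrices and induced matchings}

A \emph{Hadamard matrix} of order $h$ is an $h\times h$ matrix with entries $\pm1$ and pairwise orthogonal rows. Its determinant has absolute value $h^{h/2}$.

\begin{lemma}\label{lem:hadamard}
Let $h$ be the order of a Hadamard matrix, and let $\Delta=2^eh$ for an integer $e\ge0$. There are a Hadamard matrix $H$ of order $\Delta$ and a real lower triangular matrix $L=(\alpha_{j,k})$ such that
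\[
|\alpha_{j,k}|\le1,\qquad\alpha_{j,j}>0,\qquad\alpha_{1,1}=1,\qquad\det L=\Delta^{-\Delta/2},
\]
and the entries of $U=LH$ are integers of absolute value at most $h$.
\end{lemma}

\begin{proof}
First let $e=0$, and take any Hadamard matrix $H$ of order $h$. Integer column operations give a unimodular matrix $V$ such that $HV$ is lower triangular with positive integers on the diagonal. Then $L=(HV)^{-1}$ is lower triangular, has diagonal entries in $(0,1]$ and determinant $h^{-h/2}$, and $LH=V^{-1}$ is integral. Adding integers to the entries of $L$ below the diagonal preserves these properties, so we may assume that $|\alpha_{j,k}|\le1$. The entries of $LH$ are then bounded by $h$. Those in the first row are $\pm\alpha_{1,1}$, so $\alpha_{1,1}=1$.

To pass from $\Delta$ to $2\Delta$, take the Kronecker products of $L$, $H$ and $U$, respectively, with the three matrices in the identity
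\[
\begin{pmatrix}1&0\\1/2&1/2\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
The new triangular matrix has determinant $\Delta^{-\Delta}2^{-\Delta}=(2\Delta)^{-\Delta}$, and the other properties are preserved.
\end{proof}

From now on, $t$ is a large integer, and
\[
X=[64]^t,\qquad m=|X|=2^{6t},\qquad\delta=(4/5)^t.
\]
Note that $m\le\delta m^2$. Each letter of a word in $X$ is encoded by six bits. Two words are \emph{close} if they agree in more than $t/6$ positions. The next lemma is a version of the construction of Alon, Moitra and Sudakov~\cite[Section~2.2]{AMS}. We give the proof because we also need its last part.

\begin{lemma}\label{lem:classes}
Every word of $X$ is close to at most $\delta m$ words. Moreover, $X\times X$ has a partition into at most $\delta m^2$ classes with the following properties.
\begin{enumerate}
\item[(i)] If $(x,y)$ and $(x',y')$ are distinct pairs in one class, then $x$ is close to $y'$.
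\item[(ii)] For each class $\mu$ and each $y\in X$, there is at most one $x$ with $(x,y)\in\mu$. For each $\mu$, a circuit of size $O(t^2)$ with input $y$ decides whether this $x$ exists, and computes it if so.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is the number of positions in which a uniformly random word agrees with a fixed word, then $\E\,8^a=(71/64)^t$. Markov's inequality gives $\Pr(a>t/6)\le(71/(64\sqrt2))^t\le\delta$.

Let $\mathcal C\subseteq\mathbb F_2^t$ be maximal among the subspaces whose nonzero vectors all have more than $t/6$ ones. By maximality, every coset of $\mathcal C$ contains a vector with at most $t/6$ ones. The number of cosets is therefore at most
\[
\sum_{i\le t/6}\binom ti\le5^{t/6}\Bigl(1+\frac15\Bigr)^t\le1.57^t.
\]
Define $\kappa(x,y)\in\mathbb F_2^t$ by letting its $i$th coordinate be $1$ exactly when $x_i<y_i$. Classify the pairs $(x,y)$ by the sets $\{x_1,y_1\},\ldots,\{x_t,y_t\}$ and the coset $\kappa(x,y)+\mathcal C$. There are $\binom{65}2=2080$ choices for each set, and $2080\cdot1.57<\frac45\cdot64^2$. Hence there are at most $\delta m^2$ classes.

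The sets $\{x_i,y_i\}$ and the vector $\kappa(x,y)$ determine $(x,y)$. So, for distinct pairs in one class, $\kappa(x,y)-\kappa(x',y')$ is a nonzero vector of $\mathcal C$. At each position $i$ in its support, $(x_i',y_i')=(y_i,x_i)$, and thus $y_i'=x_i$. This proves~(i).

For~(ii), check that each $y_i$ lies in the prescribed set. That set and $y_i$ determine $x_i$. It remains to compute $\kappa(x,y)$ and to check at most $t$ linear equations over $\mathbb F_2$, which takes $O(t^2)$ gates.
\end{proof}

\subsection{The family of tests}

Fix an order $h\le2^{t-1}$ of a Hadamard matrix, put $\Delta=2^{5t}h\le m/2$, and take $H$, $L$ and $U$ from Lemma~\ref{lem:hadamard}.

Through the binary encoding, we also regard $X$ as the family of all subsets of $[6t]$. List the subsets with at least $2t$ elements as $S_1,\ldots,S_K$, in order of nondecreasing size, and put $b_i=2^{|S_i|-1}$. Hoeffding's inequality and the bound on $h$ give
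\begin{equation}\label{eq:sizes}
m-K\le e^{-t/3}m\le\delta m,\qquad h/b_i\le2^{-t}.
\end{equation}
Fix $X_0\subseteq X$ with $|X_0|=\Delta+\lfloor\delta m\rfloor$. By Lemma~\ref{lem:classes}, for each $i\in[K]$ we can choose a set $X_i\subseteq X_0$ of $\Delta$ words, none of them close to $S_i$. Fix a bijection from $X_i$ to $[\Delta]$. For $y\in X_i$, write $H^i_j(y)$ and $U^i_j(y)$ for the entries of $H$ and $U$ in row $j$ and in the column assigned to $y$.

A pair $(S,y)\in X\times X_0$ is \emph{active} if $S=S_i$ and $y\in X_i$ for some $i\in[K]$, and \emph{inactive} otherwise. There are $m|X_0|-K\Delta\le2\delta m^2$ inactive pairs.

Let $Y$ be the union of $X$ and a disjoint copy of $X$. In the copy, fix an element $*$ and a set $Y^+$ of $m-\Delta$ other elements. Let $Z$ be the set of sign vectors $z=(z_0,z_1,\ldots,z_{6t})$. Our tests are defined on $\Omega=Y\times Z$, which we identify with $\{0,1\}^{12t+2}$. We call $\{y\}\times Z$ the \emph{fibre} $y$. For $S\subseteq[6t]$, put
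\[
\phi_S(z)=z_0\prod_{k\in S}z_k.
\]
These functions on $Z$ are orthogonal to each other and to the constants. For a probability distribution $\pi$ on $\Omega$, write
\[
\pi(y)=\sum_{z\in Z}\pi(y,z),\qquad\eta_S(y)=\sum_{z\in Z}\pi(y,z)\phi_S(z).
\]

\subsubsection{The auxiliary tests}

Call $\pi$ \emph{normalised} if
\begin{equation}\label{eq:normalised}
\pi(y)=\frac1{2m}\ \text{ and }\ \eta_\varnothing(y)=0\quad(y\in Y),
\qquad
\eta_S(y)=0\quad\text{for all inactive }(S,y).
\end{equation}
Consider the test $(y,z)\mapsto z_0$, together with all tests obtained from it by one of the following changes:
\begin{itemize}
\item use $-z_0$ on one fibre $y\in Y$;
\item use the constant $1$ on one fibre $y\ne*$, and the constant $-1$ on the fibre $*$;
\item use $\phi_S$ on the fibre $y$, for one inactive pair $(S,y)$.
\end{itemize}
These tests and their negatives are the \emph{auxiliary tests}. There are $O(\delta m^2)$ of them. The unchanged test has expectation $\sum_y\eta_\varnothing(y)$. Comparing it with each changed test shows that $\pi$ is normalised if and only if all auxiliary tests have nonnegative expectation.

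\subsubsection{The main tests}

Let $\ell_S(z)$ be the least $k\in S$ with $z_k=-1$, or $0$ if there is none. For $S=S_i$, the level sets of $\ell_S$ have densities $2^{-1},2^{-2},\ldots,2^{-|S|},2^{-|S|}$ in $Z$. For each integer $r$ with $0\le r\le2h$, we can therefore choose a union $R$ of level sets with density $r2^{-|S|}$. Put $\phi_{S,r}=(1-2\cdot\mathbf1_R)\phi_S$. The function $\mathbf1_R$ depends only on the coordinates in $S$, and its Fourier coefficients are bounded in absolute value by its mean. Hence
\begin{equation}\label{eq:expansion}
b_i\,\phi_{S_i,r}=(b_i-r)\phi_{S_i}+\sum_{S\subsetneq S_i}\beta_S\phi_S,\qquad|\beta_S|\le r\le2h,
\end{equation}
where the coefficients $\beta_S$ depend on $i$ and $r$. We also define functions $\theta_0,\ldots,\theta_K$ on $Z$ by
\[
\theta_0=z_0,\qquad\theta_i=\phi_{S_i}\quad(1\le i<K),\qquad\theta_K=-1.
\]

There is a \emph{main test} $f_{i,j}$ for each $i\in[K]$ and $0\le j\le\Delta$. On the fibres in $X_i\cup\{*\}$, it is given by the table
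\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{fibre }y\in X_i&\text{fibre }*\\\hline
j=0&H^i_1(y)\,\phi_{S_i}&-\theta_{i-1}\\
1\le j<\Delta&-H^i_j(y)\,\phi_{S_i,r},\ \text{ where }r=h+H^i_j(y)U^i_{j+1}(y)&z_0\\
j=\Delta&-H^i_\Delta(y)\,\phi_{S_i}&\theta_i
\end{array}
\]
in which $r$ is an integer between $0$ and $2h$ by Lemma~\ref{lem:hadamard}. The test $f_{i,j}$ equals $-1$ on the fibres in $X\setminus X_i$, equals $1$ on the fibres in $Y^+$, and equals $z_0$ on all remaining fibres.

Let $\cF$ consist of the auxiliary and main tests. The next lemma is where the tests share their nodes.

\begin{lemma}\label{lem:circuit}
A circuit $\Gamma$ of size $O(\delta m^2t^3)$ supports every test in $\cF$. Consequently, there is an absolute constant $C$ such that $G(\Gamma,\cF)$ has at most $m\Delta+C\delta m^2t^3$ vertices.
\end{lemma}

\begin{proof}
For a class $\mu$ from Lemma~\ref{lem:classes}, a sign $\sigma$ and an integer $0\le k\le6t$, put
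\[
B_{\mu,\sigma,k}=\{(y,z)\in X\times Z:\ (S,y)\in\mu,\ \phi_S(z)=\sigma\text{ and }\ell_S(z)=k\text{ for some }S\in X\}.
\]
By Lemma~\ref{lem:classes}(ii), the indicator of this set can be computed with $O(t^2)$ gates: find $S$ from $y$, and then check the two conditions on $z$. There are $O(\delta m^2t)$ such sets. Let $\Gamma$ compute their indicators, and also those of the sets
\begin{equation}\label{eq:simple-sets}
\{y\}\times\{z:z_0=\sigma\},\qquad\{*\}\times\{z:\phi_S(z)=\sigma\}\qquad(y\in Y,\ S\in X,\ \sigma=\pm1)
\end{equation}
and of $f^{-1}(-1)$ for every auxiliary test $f$. These $O(\delta m^2)$ further sets need $O(t)$ gates each. Thus $\Gamma$ has the required size and supports the auxiliary tests.

Let $f=f_{i,j}$, and suppose that $f(y,z)=-1$. We must find a computed set that contains $(y,z)$ and lies in $f^{-1}(-1)$. If $y\notin X_i$, one of the sets~\eqref{eq:simple-sets} will do. If $y\in X_i$, let $\mu$ be the class of $(S_i,y)$, and put $\sigma=\phi_{S_i}(z)$ and $k=\ell_{S_i}(z)$. Then $(y,z)\in B_{\mu,\sigma,k}$. Take any $(y',z')\in B_{\mu,\sigma,k}$, and let $S'$ satisfy $(S',y')\in\mu$. If $(S',y')=(S_i,y)$, then $f(y',z')=f(y,z)$, because on the fibre $y$ the test $f$ is a function of $\phi_{S_i}$ and $\ell_{S_i}$. Otherwise $y'$ is close to $S_i$ by Lemma~\ref{lem:classes}(i), so $y'\in X\setminus X_i$. In both cases $f(y',z')=-1$.

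The bound on the order follows from $|\cF|\le K(\Delta+1)+O(\delta m^2)$ and $K\le m\le\delta m^2$.
\end{proof}

\subsection{Estimating the fractional chromatic number}

For a normalised distribution $\pi$, define
\begin{equation}\label{eq:coordinates}
\begin{aligned}
\xi_{i,j}&=\sum_{y\in X_i}H^i_j(y)\,\eta_{S_i}(y)&&(i\in[K],\ j\in[\Delta]),\\
\tau_i&=\sum_{z\in Z}\pi(*,z)\,\theta_i(z)&&(0\le i\le K).
\end{aligned}
\end{equation}
By~\eqref{eq:normalised}, we have $\tau_0=0$ and $\tau_K=-1/(2m)$. Since $H$ is a Hadamard matrix, the first line of~\eqref{eq:coordinates} is equivalent to
\begin{equation}\label{eq:inversion}
\eta_{S_i}(y)=\frac1\Delta\sum_{j=1}^\Delta H^i_j(y)\,\xi_{i,j}\qquad(i\in[K],\ y\in X_i).
\end{equation}

\begin{lemma}\label{lem:forms}
For every normalised $\pi$ we have $\E_\pi f_{i,j}=E_{i,j}$, where
\begin{equation}\label{eq:forms}
\begin{aligned}
E_{i,0}&=\xi_{i,1}-\tau_{i-1},\\
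b_iE_{i,j}&=\sum_{k=1}^{j+1}\alpha_{j+1,k}\,\xi_{i,k}-(b_i-h)\xi_{i,j}+\rho_{i,j}\qquad(1\le j<\Delta),\\
E_{i,\Delta}&=\tau_i-\xi_{i,\Delta}.
\end{aligned}
\end{equation}
Here $\rho_{i,j}$ is a linear form in the variables $\xi_{i',k}$ with $i'<i$. Its coefficients do not depend on $\pi$ and have absolute value at most $2h$.
\end{lemma}

\begin{proof}
The contributions of the fibres in $X\setminus X_i$ and in $Y^+$ cancel, and each fibre carrying $z_0$ contributes zero. The formulas for $j=0$ and $j=\Delta$ follow.

Let $1\le j<\Delta$ and $y\in X_i$. By~\eqref{eq:expansion}, the coefficient of $\phi_{S_i}$ in the restriction of $b_if_{i,j}$ to the fibre $y$ is
\[
-H^i_j(y)\bigl(b_i-h-H^i_j(y)U^i_{j+1}(y)\bigr)=U^i_{j+1}(y)-(b_i-h)H^i_j(y).
\]
Multiply by $\eta_{S_i}(y)$ and sum over $y\in X_i$. As $U=LH$, this gives the stated expression apart from $\rho_{i,j}$.

What remains is a linear combination of the numbers $\eta_S(y)$ with $S\subsetneq S_i$ and $y\in X_i$, with coefficients bounded by $2h$. The inactive pairs contribute zero. An active pair has $S=S_{i'}$ with $i'<i$ and $y\in X_{i'}$, and we substitute~\eqref{eq:inversion}. Each $\xi_{i',k}$ then receives at most $\Delta$ coefficients, each bounded by $2h/\Delta$.
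\end{proof}

We now treat~\eqref{eq:forms} as linear forms in free real variables $\xi_{i,j}$ and $\tau_0,\ldots,\tau_K$. Put
\begin{equation}\label{eq:Q}
Q=\prod_{i=1}^K\Delta^{\Delta/2}(b_i-11h)^{\Delta-1}.
\end{equation}
By~\eqref{eq:sizes}, $b_i-11h\ge2$ for all $i$.

\begin{lemma}\label{lem:growth}
Suppose that $\tau_0\ge0$ and that all $E_{i,j}$ are nonnegative. Then all the variables are nonnegative, $\tau_K\ge Q\tau_0$, and
\begin{equation}\label{eq:geometric}
\tau_i\ge2\tau_{i-1},\qquad\sum_{j=1}^\Delta\xi_{i,j}\le2\tau_i\qquad(i\in[K]).
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction on $i$ that
\begin{equation}\label{eq:chain}
0\le\tau_{i-1}\le\xi_{i,1},\qquad
\xi_{i,j+1}\ge\frac{b_i-11h}{\alpha_{j+1,j+1}}\,\xi_{i,j}\ge2\xi_{i,j}\quad(1\le j<\Delta),\qquad
\xi_{i,\Delta}\le\tau_i.
\end{equation}
These inequalities imply~\eqref{eq:geometric} for the same $i$. Suppose that they hold for all smaller indices. Then $\tau_{i-1}\ge0$, and the first and last parts of~\eqref{eq:chain} follow from $E_{i,0}\ge0$ and $E_{i,\Delta}\ge0$.

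For the middle part, use induction on $j$. The earlier inequalities give
\[
\sum_{k\le j}|\alpha_{j+1,k}|\,\xi_{i,k}\le2\xi_{i,j},
\qquad
|\rho_{i,j}|\le2h\sum_{1\le i'<i}2\tau_{i'}\le8h\tau_{i-1}\le8h\xi_{i,j}.
\]
Thus $E_{i,j}\ge0$ yields
\[
\alpha_{j+1,j+1}\,\xi_{i,j+1}\ge(b_i-9h-2)\xi_{i,j}\ge(b_i-11h)\xi_{i,j}.
\]
Since $0<\alpha_{j+1,j+1}\le1$, this proves~\eqref{eq:chain}. Finally, $\prod_{j=2}^\Delta\alpha_{j,j}^{-1}=\Delta^{\Delta/2}$ by Lemma~\ref{lem:hadamard}, so chaining the inequalities~\eqref{eq:chain} gives $\tau_K\ge Q\tau_0$.
\end{proof}

\begin{proposition}\label{prop:gap}
For the circuit $\Gamma$ of Lemma~\ref{lem:circuit}, the graph $G=G(\Gamma,\cF)$ satisfies
\[
3<\chif(G)\le3+1/Q.
\]
\end{proposition}

\begin{proof}
Suppose that $\chif(G)\le3$. By Proposition~\ref{prop:graph}(i), some distribution gives every test nonnegative expectation. It is normalised, so its coordinates~\eqref{eq:coordinates} have $\tau_0=0$ and $\tau_K<0$, and make every $E_{i,j}$ nonnegative. This contradicts Lemma~\ref{lem:growth}.

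For the upper bound, set $\tau_0=1$ and solve the equations $E_{i,j}=0$ in lexicographic order of $(i,j)$. This is possible because each equation involves exactly one new variable, with a nonzero coefficient. Lemma~\ref{lem:growth} applies to the solution, so $\tau_K\ge Q$. Multiply the solution by $-1/(2m\tau_K)$, and denote the result by $\xi'_{i,j},\tau'_i$. It still solves all the equations. Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:scaled}
\tau'_K=-\frac1{2m},\qquad|\tau'_0|\le\frac1Q,\qquad
\sum_{i=1}^{K-1}|\tau'_i|\le\frac1{2m},\qquad
\sum_{i,j}|\xi'_{i,j}|\le\frac2m.
\end{equation}

Define $\eta'_{S_i}(y)$ for $y\in X_i$ by~\eqref{eq:inversion}, with $\xi'$ in place of $\xi$. Put $\eta'_{S_i}(*)=\tau'_i$ for $1\le i<K$, and let all other $\eta'_S(y)$ be zero. As $\Delta\ge4$, it follows from~\eqref{eq:scaled} that $\sum_S|\eta'_S(y)|\le1/(2m)$ for every $y\in Y$. Hence
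\[
\pi(y,z)=\frac1{|Z|}\Bigl(\frac1{2m}+\sum_{S\in X}\eta'_S(y)\phi_S(z)\Bigr)
\]
is nonnegative. By orthogonality, it is a probability distribution with $\pi(y)=1/(2m)$ and $\eta_S(y)=\eta'_S(y)$, so it is normalised.

The coordinates~\eqref{eq:coordinates} of $\pi$ agree with $\xi'_{i,j},\tau'_i$, except that $\tau_0=0$. The variable $\tau_0$ occurs only in $E_{1,0}$. Therefore $\E_\pi f_{1,0}=\xi'_{1,1}=\tau'_0\ge-1/Q$, and every other test has expectation zero. Proposition~\ref{prop:graph}(ii) finishes the proof.
\end{proof}

\subsection{Choice of parameters and completion of the proof}

We use two classical results. For every odd prime $p$, there is a Hadamard matrix of order $2(p+1)$, by Paley~\cite{Paley}. For every large $x$, the interval $[x-x^{2/3},x]$ contains a prime, by Ingham~\cite{Ingham}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $t$ be the least integer with $m^2=2^{12t}\ge2n$, so that $2^{-13}m^2<n\le m^2/2$. With $C$ from Lemma~\ref{lem:circuit}, put
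\[
h_0=2^{-11t}\bigl(n-C\delta m^2t^3\bigr).
\]
For large $n$ we have $2^{t-14}\le h_0\le2^{t-1}$. By the results just quoted, there is a Hadamard matrix of some order $h$ with $h_0-2h_0^{2/3}\le h\le h_0$. Carry out the construction with this $h$. Since $m\Delta=2^{11t}h$, Lemma~\ref{lem:circuit} shows that the graph has at most $n$ vertices, and we add isolated vertices until it has exactly $n$. By Propositions~\ref{prop:graph} and~\ref{prop:gap}, the resulting graph $G$ is $4$-colourable and satisfies $3<\chif(G)\le3+1/Q$.

It remains to estimate $Q$. As $2^{-1/3}<4/5$, the choice of $h$ gives
\begin{equation}\label{eq:order}
m\Delta=n-O(\delta nt^3).
\end{equation}
The average size of a subset of $[6t]$ is $3t=\frac12\log_2m$. Together with~\eqref{eq:sizes}, this yields
\[
\sum_{i=1}^K\log(b_i-11h)=\sum_{S\subseteq[6t]}(|S|-1)\log2+O(\delta mt)
=\frac m2\log m-m\log2+O(\delta mt).
\]
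Substituting in~\eqref{eq:Q} and then using~\eqref{eq:order}, we find
\begin{align*}
\log Q&=\frac{m\Delta}2\log(m\Delta)-m\Delta\log2+O(\delta m^2t)\\
&=\frac n2\log n-n\log2+O(\delta nt^4)\\
&=\log D(n)+O(\delta nt^4).
\end{align*}
Finally, $t=O(\log n)$, and $\delta\le n^{-0.026}$ because $\frac1{12}\log_2\frac54>0.026$. The error term is therefore $o(n^{39/40})$, and $Q\ge D(n)\exp(-n^{39/40})$ for all large $n$.
\end{proof}

\end{document}
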